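\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\bu}{\mathbf u}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Growth in Time of the Radius of Analyticity]{Sharp Growth in Time of the Radius of Analyticity for Rotating and Non-rotating Viscous Fluids}
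\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast the radius of spatial analyticity grows for decaying solutions of the three-dimensional Navier--Stokes equations in a periodic cube. With unit viscosity and period $2\pi$, every Leray--Hopf weak solution has radius at least $t+2\log t-C$ for large $t$. Both terms are optimal: over finite dimensional families of data that contain the low Fourier modes, the difference between the radius and $t+2\log t$ stays bounded in every $L^q$ with $q<\infty$. The results hold for all rotation speeds, including zero. The proofs combine Poincar\'e waves, a Gevrey weight that is nonlinear in the wave vector, and an expansion in oscillating, decaying exponentials that is followed into the complex domain. Without rotation, the rescaled domain of analyticity is shown to tend to a cube.
\end{abstract}

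\keywords{Navier--Stokes equations, rotating fluids, radius of analyticity, Gevrey regularity, long-time dynamics.}
\subjclass[2020]{35Q30, 76D05, 35A20, 35B40, 76U05.}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Our subject is the spatial analyticity, for large time, of a periodic viscous flow in a frame that rotates about the vertical axis. The velocity $u(x,t)$ and pressure $p(x,t)$ obey the Navier--Stokes equations (NSE)
\begin{equation}\label{NSE}
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p+\Omega\, e_3\times u=0,\qquad \dv u=0,
\end{equation}
on $(\R/2\pi\Z)^3$. The units are chosen so that the viscosity is one. The number $\Omega\in\R$ is arbitrary, and $\Omega=0$ gives the classical NSE.

We write $x=(x_1,x_\perp)$ and $k=(k_1,k_\perp)$. Vectors in $\C^2$ are identified with linear combinations of $e_2$ and $e_3$. Complex-valued solutions will be needed, and the dot product on $\C^3$ is always the bilinear one. For $k\in\Z^3\setminus\{0\}$, let $\widehat P_k$ be the orthogonal projection onto $\mathcal X_k=\{c\in\C^3:c\cdot k=0\}$. Let $\A$ be the Banach space of fields
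\[
u=\sum_{k\ne0}\widehat u_ke^{ik\cdot x},\qquad \widehat u_k\in\mathcal X_k,\qquad \|u\|_\A=\sum_{k\neq 0}|\widehat u_k|<\infty .
\]
Thus, except in Remark \ref{mean}, all fields have zero spatial average. Let $E_\Lambda$ be the space of real fields in $\A$ with $\widehat u_k=0$ for $|k|^2>\Lambda$.

The \emph{radius of analyticity} of $u\in\A$, and its radius in the direction $x_1$, are
\[
\rho(u)=\sup\Big\{\sigma:\sum e^{\sigma|k|}|\widehat u_k|<\infty\Big\},\qquad
\rho_1(u)=\sup\Big\{\sigma:\sum e^{\sigma k_1}|\widehat u_k|<\infty\Big\}.
\]
So $\rho(u)$ is the width of the largest tube $\{|\im x|<\sigma\}$ to which $u$ extends holomorphically. One has
\begin{equation}\label{root}
\rho(u)\le\rho_1(u)=\liminf_{j\to\infty}\Big(-\frac1j\log\sum_{k_1=j}|\widehat u_k|\Big).
\end{equation}

Leray--Hopf weak solutions and regular solutions are real, and are defined as in \cite[Definition 1.1]{HT}. We use the following consequence of \cite[Theorem 1.3 and Proposition 3.4]{HT}, and of \cite{HM} when $\Omega=0$:
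\begin{equation}\label{decay}
\text{every Leray--Hopf weak solution is regular for large $t$, and }\lim_{t\to\infty}\|u(t)\|_\A=0.
\end{equation}

Lower bounds for $\rho(u(t))$ have been studied since the Gevrey norm method of Foias and Temam \cite{FT}. One motivation is that $\rho$ is the rate of exponential decay of the spectrum in the dissipation range, see \cite{DT}. In $\R^3$, Herbst and Skibsted \cite{HS} obtained bounds of order $\sqrt{t|\log t|}$ for small and for large time, see also \cite{CGZ,LZ}. They showed that their large time bound is attained for a Burgers system, and left its optimality for the NSE open.

On the torus the radius grows faster. Foias and Saut \cite{FS} expanded each solution, as $t\to\infty$, in a series $\sum q_n(t)e^{-nt}$ with polynomial coefficients. This expansion holds in every Gevrey space by \cite{HM}. Hoang and Titi \cite{HT} proved the same for $\Omega\ne0$, with coefficients that oscillate in time. In particular, $\rho(u(t))\to\infty$. For $\Omega=0$, Ambrose, Lopes Filho and Nussenzveig Lopes \cite{ALN} proved $\rho(u(t))\ge\beta t$ for any $\beta<1$, under a smallness condition that becomes more stringent as $\beta\to1$. They left open whether their lower bounds, or the earlier ones, are optimal.

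We know of no published upper bound for real solutions of the NSE. There is numerical evidence of singularities in the complex domain, see the discussion in \cite{BFPRT}, and Li and Sinai \cite{LS} constructed complex-valued solutions in $\R^3$ that blow up.

\medskip
\noindent\textbf{The NSE in terms of the Poincar\'e waves.}
The Coriolis term acts on $\mathcal X_k$ by the skew-adjoint operator $S_kc=k_3|k|^{-2}k\times c$, of norm at most one. Hence
\begin{equation}\label{wave}
\|e^{-\Omega tS_k}\|\le e^{|\Omega||\im t|}\quad\text{for }t\in\C .
\end{equation}
Following \cite{BMN,HT}, we absorb the rotation into this group and write \eqref{NSE} as
\begin{equation}\label{mild}
\widehat u_k(t)=e^{-t(|k|^2+\Omega S_k)}\widehat u_k(0)-i\int_0^te^{-(t-t')(|k|^2+\Omega S_k)}\widehat P_k\sum_{k'+k''=k}\big(\widehat u_{k'}(t')\cdot k''\big)\widehat u_{k''}(t')\,dt'.
\end{equation}
For real time the group is an isometry of each $\mathcal X_k$. Therefore, as in \cite{HT}, weighted estimates of the Fourier coefficients do not depend on $\Omega$. Note that $\widehat u_{k'}\cdot k''=\widehat u_{k'}\cdot k$. In $C([0,T],\A)$ the bilinear term has norm $O(\sqrt T)$. So \eqref{mild} is locally well posed in $\A$, and its solution depends holomorphically on the initial data.

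\medskip
In this paper we settle the optimality question for large time. The answer is
\begin{equation}\label{law}
\rho(u(t))=t+2\log t+O(1).
\end{equation}
The lower bound holds for every weak solution. The upper bound holds in the mean over the initial data. It cannot hold for all data, since the shear flow $e^{-t}\sin(x_1)e_2$ is entire.

Here is the heuristic reason for the logarithm. At $\im x_1=-(t+\log R)$, the mode $k=e_1$ has size $R$. It is a shear flow and does not interact with itself. However, it amplifies the modes that depend on $x_\perp$ by a factor $e^{c\sqrt R}$. These modes have size $e^{-Ct}$, so they become nonlinear when $\sqrt R$ is comparable to $t$.

To prove the upper bound, we use the scheme of \cite{FS,HT}, in which the coefficients of an expansion in oscillating, decaying exponentials are found from a triangular system of linear ODEs. We estimate all of these coefficients at once for suitable complex data, and pass to a Galilean frame with imaginary velocity. Some further ideas are borrowed. Complex solutions with Fourier support in a half-space are used in \cite{PMFB,LS}, and nearly parallel wave vectors in \cite{LS}. The transposition and the stagnation point flows of Section \ref{blsec} are classical in boundary layer theory \cite{Ros}. The passage from one example to almost all parameters by potential theory follows P\'erez-Marco \cite{PM}.

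The plan is as follows. Section \ref{blsec} introduces singular solutions of the boundary layer equations, and shows that they persist under perturbation to the NSE. Section \ref{mainsec} contains the main results, Theorems \ref{lowthm} and \ref{upthm}. The second one relies on a family of special complex solutions, which is constructed in Section \ref{specsec}. Section \ref{conssec} treats individual solutions, the shape of the domain of analyticity, and non-zero averages. Two elementary lemmas are proved in Appendix \ref{apd}.

\section{Singular boundary layer solutions and their properties}\label{blsec}

Given positive numbers $a,R,J,T$, introduce the variables $X\in\C$, $z\in\C^2$, $\tau\in\C$ and the unknowns $W=(v,\bu)\in\C\times\C^2$ by
\begin{equation}\label{change}
ae^{ix_1-t}=Re^{X/J},\quad z=ix_\perp,\quad t=T+\tau/J,\qquad u_1=-i+iJv,\quad u_\perp=iJ^2\bu .
\end{equation}
In this section $\nabla$, $\dv$ and $\Delta$ act in $z$. Put $\eps=1/J$. The operator $\partial_t+u\cdot\nabla_x-\Delta_x$ becomes $J^2\mathcal L$, where
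\[
\mathcal Lf=f_{XX}+\eps^2\Delta f+\eps f_\tau-vf_X-\bu\cdot\nabla f .
\]
The momentum equations become $p_X=-J^2\mathcal Lv+\Omega J\bu\cdot e_2$ and $\nabla p=-J^4\mathcal L\bu+\Omega(1-Jv)e_2$. Eliminating $p$ gives
\begin{equation}\label{Seps}
v_X+\dv\bu=0,\qquad \partial_X\mathcal L\bu=\eps^2\nabla\mathcal Lv-\Omega\eps^3\big(\nabla(\bu\cdot e_2)+v_Xe_2\big).
\end{equation}
For $\eps=0$ this is the steady Prandtl system
\begin{equation}\label{Pr}
v_X+\dv\bu=0,\qquad \partial_X\big(\bu_{XX}-v\bu_X-\bu\cdot\nabla\bu\big)=0 .
\end{equation}
We set $y=(z,\tau)$, and consider holomorphic solutions of these systems.

\begin{definition}
Let $\gamma$ be a path in the $X$-plane that starts at $X_0$ and ends with a closed loop $\gamma'$. A germ $W$ at $(X,y)=(X_0,0)$ is \emph{singular along $\gamma$} if it continues analytically along $\gamma\times\{0\}$ and $\int_{\gamma'}W(X,0)\,dX\ne0$. It is \emph{singular} if this holds for some $\gamma$.
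\end{definition}

In that case, by Cauchy's theorem, $W(\cdot,0)$ has no holomorphic extension to a half-plane containing $\gamma$.

\subsection{Persistence of singular solutions}

\begin{lemma}\label{stab}
Let $W$ be a solution of \eqref{Pr} that is singular along $\gamma$. Let $W^n$ solve \eqref{Seps} with $\eps=\eps_n\ge0$, where $\eps_n\to0$. If $W^n\to W$ uniformly near $(X_0,0)$, then $W^n$ is singular along $\gamma$ for all large $n$.
\end{lemma}

\begin{proof}
We prove the following claim. If $W$ is holomorphic near $\{|X-X_0|\le h\}\times\{0\}$, then, for some $r'>0$ and all large $n$, the $W^n$ extend to $\{|X-X_0|<h,\ |y|<r'\}$ and converge uniformly to $W$ there. Applying the claim to a finite chain of discs along $\gamma$ shows that the integrals over $\gamma'$ converge, which proves the lemma.

Take $X_0=0$. For $r>0$ and $\lambda\ge0$, let $\mathcal B$ be the Banach space of series $f=\sum_\beta f_\beta(X)y^\beta$, with $f_\beta$ holomorphic in $|X|<h$, such that
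\[
\|f\|_\lambda=\sum_\beta\sup_{|X|<h}e^{-\lambda|X|}\big(re^{-|X|}\big)^{|\beta|}|f_\beta(X)|<\infty .
\]
These norms are equivalent for different $\lambda$, and $\|fg\|_\lambda\le\|f\|_0\|g\|_\lambda$. Let $I=\int_0^X$. Integration along rays gains the factor $(\lambda+|\beta|)^{-1}$ in the coefficient of $y^\beta$. Hence, for $\lambda\ge1$,
\begin{equation}\label{Iest}
\|If\|_\lambda\le\lambda^{-1}\|f\|_\lambda,\qquad \|I\partial_{y_i}f\|_\lambda\le r^{-1}e^h\|f\|_\lambda .
\end{equation}

By the first equation in \eqref{Seps}, $vf_X+\bu\cdot\nabla f=(vf)_X+\dv(\bu f)$. So every term of \eqref{Seps} that contains $\eps$ is a multiple of $\partial_X^b\partial_y^\beta$ applied to a monomial in $W$, with $b\le2$ and $b+|\beta|\le3$. Integrating in $X$ gives
\begin{equation}\label{inteq}
v=v^0-I\dv\bu,\qquad \bu=\bu^0+I(v\bu)+I^2\dv(\bu\otimes\bu)+\eps\,\mathcal E(\eps,W).
\end{equation}
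Here $\mathcal E$ is a sum of terms $I^{3-b}\partial_y^\beta(\text{monomial})$, with coefficients that are polynomials in $\eps$. By \eqref{Iest}, the right-hand sides are bounded polynomial maps on $\mathcal B^3$. The functions $v^0,\bu^0$ are polynomials in $X$ of degree at most two, determined by the germ of the solution. If $r$ is small, then $W\in\mathcal B^3$, and the functions $v^0,\bu^0$ of $W^n$ converge in $\mathcal B$ to those of $W$.

Let $\mathcal K$ be the derivative of the right-hand side of \eqref{inteq} at $W$, with $\eps=0$. Its $\bu$-component has norm $O(1/\lambda)$. Its $v$-component is bounded uniformly in $\lambda$, and depends only on the increment of $\bu$. Thus $\|\mathcal K^2\|=O(1/\lambda)$, and $\mathrm{Id}-\mathcal K$ is invertible. For large $n$, the implicit function theorem gives solutions of \eqref{inteq}, with the data of $W^n$, that converge to $W$ in $\mathcal B^3$. Each operator in \eqref{inteq} contains a factor $I$, so \eqref{inteq} has only one solution as a power series in $X$. Hence these solutions extend $W^n$.
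\end{proof}

\subsection{Construction of singular solutions}

The solutions in this subsection are independent of $\tau$. They are holomorphic for small $z$ and $\re X$ sufficiently negative, and their germs are taken at any point of that half-plane.

\begin{lemma}\label{ode}
Let $v=1+\sum_{l\ge1}v_le^{lX}$, with constants $v_l$ and $v_1\neq0$, be a convergent solution of
\begin{equation}\label{FSk}
v'''=vv''-\tfrac12(v')^2 .
\end{equation}
Then $v$ continues along a path that ends with a loop on which $\int v\,dX\ne0$.
\end{lemma}

The proof is given in Appendix \ref{apd}.

\begin{lemma}\label{stag}
Let $W=(1,0)+\sum_{l\ge1}(v_l(z),\ba_l(z))e^{lX}$ be a convergent solution of \eqref{Pr}. Suppose $\ba_1(0)=0$ and the matrix $D\ba_1(0)$ has a double, non-zero eigenvalue. Then $W$ is singular.
\end{lemma}

\begin{proof}
Comparing coefficients gives $lv_l=-\dv\ba_l$ and
\[
(l^2-l)\ba_l=\sum_{l'+l''=l}\big(\ba_{l'}\cdot\nabla\ba_{l''}+l''v_{l'}\ba_{l''}\big).
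\]
So $\ba_l(0)=0$ for all $l$. As $\delta\to0$, the solutions $(v(X,\delta z),\delta^{-1}\bu(X,\delta z))$ of \eqref{Pr} converge to $(v(X,0),G(X)z)$, where $G=\sum D\ba_l(0)e^{lX}$. By Lemma \ref{stab}, it suffices to show that this limit is singular. It satisfies
\[
v'=-\operatorname{tr}G,\qquad G''=vG'+G^2 .
\]
Write $D\ba_1(0)=\mu\,\mathrm{Id}+N$, with $\mu\ne0$ and $N^2=0$. The recursion for the coefficients shows that $G=-\frac12v'\,\mathrm{Id}+n(X)N$. Thus $v$ solves \eqref{FSk}, with $v_1=-2\mu$. If $N\ne0$, then $n$ solves the linear equation $n''=vn'-v'n$, and continues along any path along which $v$ does. Now apply Lemma \ref{ode}.
\end{proof}

Next, we obtain singular solutions from three modes on top of a uniform flow. For an integer $M\ge1$ and $\nu=0,1,2$, define $m^\nu=(m^\nu_2,m^\nu_3)$ and $\lambda_\nu$ by
\[
m^0=(M,0),\quad m^1=(M+1,0),\quad m^2=(M,1),\qquad \lambda_\nu=(m^\nu_2/M)^{1/2}.
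\]
For a multi-index $\alpha=(\alpha_0,\alpha_1,\alpha_2)\ne0$, put $m_\alpha=\sum\alpha_\nu m^\nu$ and $\lambda_\alpha=\sum\alpha_\nu\lambda_\nu$. Multi-indices of length one are identified with the indices $\nu$.

Let $\mathcal C$ be the compact set of triples $\bb=(\bb_0,\bb_1,\bb_2)$ in $\C^2$ such that $|\bb_\nu|\le10$, $\bb_0+\bb_1+\bb_2=0$, and the matrix with columns $\frac12\bb_1,\bb_2$ has a double eigenvalue of modulus at least one. We note that
\begin{equation}\label{complete}
\text{every unit vector $\bb_2$ is part of a triple in $\mathcal C$.}
\end{equation}
Indeed, if $\bb_2=(b,b')$, take $\frac12\bb_1=(b'\pm2b,-b)$. The double eigenvalue is $b'\pm b$, and it has modulus at least one for one choice of the sign.

For $\bb\in\mathcal C$, define $\Pi_\bb=(v,\bu)$ by
\begin{equation}\label{Pi}
\bu=\frac{e_2}M+\sum_\alpha\bb_\alpha e^{\lambda_\alpha X+m_\alpha\cdot z},\qquad
v=-\sum_\alpha\frac{m_\alpha\cdot\bb_\alpha}{\lambda_\alpha}e^{\lambda_\alpha X+m_\alpha\cdot z},
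\end{equation}
where, for $|\alpha|\ge2$,
\begin{equation}\label{brec}
\Big(\lambda_\alpha^2-\frac{m_{\alpha,2}}M\Big)\bb_\alpha=\sum_{\alpha'+\alpha''=\alpha}\Big[\bb_{\alpha'}\cdot\Big(m_{\alpha''}-\frac{\lambda_{\alpha''}}{\lambda_{\alpha'}}m_{\alpha'}\Big)\Big]\bb_{\alpha''}.
\end{equation}
This recursion states that \eqref{Pi} solves \eqref{Pr} term by term.

\begin{lemma}\label{three}
There is an integer $M\ge100$ such that $\Pi_\bb$ is a convergent, singular solution of \eqref{Pr} for every $\bb\in\mathcal C$.
\end{lemma}

\begin{proof}
Put $n_\alpha=m_\alpha-M\lambda_\alpha e_2$. For $\nu=0,1,2$, these vectors are $0$, $(M+1-\sqrt{M(M+1)})e_2$ and $e_3$. So $|n_\alpha|\le|\alpha|\le\lambda_\alpha\le2|\alpha|$. The square bracket in \eqref{brec} does not change if $m$ is replaced by $n$, and hence is at most $3|\alpha''||\bb_{\alpha'}|$ in modulus. For $|\alpha|=l$, the factor on the left of \eqref{brec} is $\lambda_\alpha^2-\sum\alpha_\nu\lambda_\nu^2\ge l(l-1)$. Thus the sums $s_l=\sum_{|\alpha|=l}|\bb_\alpha|$ satisfy $s_l\le3\sum_{l'+l''=l}s_{l'}s_{l''}$. It follows that $s_l\le C^l$, uniformly in $M$ and $\bb$.

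The transposition $X\mapsto X+Mz_2$, $v\mapsto v+M\bu\cdot e_2$ preserves both \eqref{Pr} and the property of being singular. It replaces each $m_\alpha$ in \eqref{Pi} by $n_\alpha$, and adds $1$ to $v$. Suppose the lemma is false. Then there are $M\to\infty$ and convergent triples for which $\Pi_\bb$ is not singular. The transposed solutions converge to a solution of the form in Lemma \ref{stag}, with
\[
\ba_1(z)=\bb_0+\bb_1e^{z_2/2}+\bb_2e^{z_3},\qquad \bb\in\mathcal C .
\]
That solution is singular, which contradicts Lemma \ref{stab}.
\end{proof}

We fix this $M$ from now on, and put $\Lambda_*=1+(M+1)^2$. Both are absolute constants.

\section{The growth of the radius of analyticity}\label{mainsec}

There are two main results, a lower bound for all solutions and a matching upper bound for typical ones.

\begin{theorem}\label{lowthm}
Let $\Omega\in\R$. For any Leray--Hopf weak solution $u$ of \eqref{NSE}, there is $C>0$ such that
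\[
\rho(u(t))\ge t+2\log t-C\quad\text{for all large }t.
\]
\end{theorem}

Let $E\subset\A$ be any finite dimensional space of smooth real fields that contains $E_{\Lambda_*}$. For example, $E=E_\Lambda$ with $\Lambda\ge\Lambda_*$. The data in $E$ that have a global regular solution $u(t;u_0)$ form an open set. Let $\mathcal R_E$ be its connected component containing $0$, and let $du_0$ be Lebesgue measure on $E$.

\begin{theorem}\label{upthm}
Let $\Omega\in\R$, let $K\subset\mathcal R_E$ be compact, and let $1\le q<\infty$. There are $C,t_*>0$ such that
\[
\int_K\big|\rho(u(t;u_0))-t-2\log t\big|^q\,du_0\le C\quad\text{for all }t\ge t_*.
\]
The same estimate holds with $\rho_1$ in place of $\rho$.
\end{theorem}

Both theorems use the following Gevrey estimate. Put $\rho_0(t)=t+2\log(1+t/100)$.

\begin{proposition}\label{gev}
Let $\Omega\in\R$. If $u_0\in\A$ is real or complex and $\|u_0\|_\A<1/160$, then \eqref{mild} has a global solution, holomorphic in $u_0$, such that
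\begin{equation}\label{gevest}
\sum_{|k|>1}e^{\rho_0(t)|k|}|\widehat u_k(t)|\le12\|u_0\|_\A<1\quad\text{for all }t\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\ell_k=\max\{1,|k_\perp|\}$. Define $\Phi(e_1,t)=t$ and, for $k\ne e_1$,
\[
\Phi(k,t)=\max_{0\le s\le t/100}\Big\{k_1\big(t+2\log(1+s)\big)+\ell_k\big(\tfrac34t-s\big)\Big\}.
\]
Consider the norm $\sum_k\sup_{t\ge0}e^{\Phi(k,t)}|\widehat u_k(t)|$.

Let $k\ne e_1$ and $t'\le t$. If $s$ is the maximizer at time $t$, use $\min\{s,t'/100\}$ at time $t'$ to obtain
\[
\Phi(k,t)-\Phi(k,t')\le\big(1.02\max\{k_1,0\}+0.75\,\ell_k\big)(t-t')\le0.9|k|^2(t-t').
\]
The last inequality follows from $1.77|k|\le0.9|k|^2$ when $|k|\ge2$, and by inspection when $|k|^2\le3$. By \eqref{wave}, the linear term in \eqref{mild} has norm at most $\|u_0\|_\A$. Also, for $k\ne e_1$, the time integral gains the factor $10/|k|^2$. There are three kinds of interactions $k=k'+k''$.

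\emph{Case 1: none of $k,k',k''$ is $e_1$.} Since $\ell_k\le\ell_{k'}+\ell_{k''}$, we have $\Phi(k,\cdot)\le\Phi(k',\cdot)+\Phi(k'',\cdot)$. Moreover, $|\widehat u_{k'}\cdot k''|\le|k||\widehat u_{k'}|$. The resulting factor is at most $10$.

\emph{Case 2: $k'$ or $k''$ is $e_1$.} If both are, the term vanishes. Otherwise $|\widehat u_{k'}\cdot k''|\le\ell_k|\widehat u_{k'}|$, because $\widehat u_{e_1}\cdot e_1=0$. The maximizer $s$ for $\Phi(k,t)$ satisfies $1+s\le\max\{1,2k_1/\ell_k\}$. As $\ell_{k-e_1}=\ell_k$, we have
\[
\ell_k\,e^{\Phi(k,t)-\Phi(k-e_1,t)-\Phi(e_1,t)}\le\ell_k(1+s)^2\le4|k|^2 .
\]
The resulting factor is at most $40$.

\emph{Case 3: $k=e_1$.} Then $k',k''\ne e_1$. Taking $s=0$ gives $\Phi(k',t)+\Phi(k'',t)\ge5t/2$. The resulting factor is at most $\int_0^\infty e^{-3t'/2}dt'<1$.

So the bilinear term has norm at most $40$. The axis of rotation played no role, and the same holds when $e_1$ is replaced by any of the six vectors $\pm e_i$. The Picard iteration therefore converges in the maximum of the six norms, to a solution of norm at most $2\|u_0\|_\A$.

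Finally, let $k\ne e_1$ and $k_1=\max_i|k_i|$. Then $|k_\perp|\le\sqrt2\,k_1$, which gives $|k|\le k_1+0.52|k_\perp|$. Since $\rho_0(t)\le1.02t$, the choice $s=t/100$ yields
\[
\Phi(k,t)\ge k_1\rho_0(t)+0.74\,t|k_\perp|\ge|k|\rho_0(t).
\]
Summing over the six directions proves \eqref{gevest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowthm}]
By \eqref{decay}, there is $T_0$ such that $u$ is regular on $[T_0,\infty)$ and $\|u(T_0)\|_\A<1/160$. Proposition \ref{gev} and the uniqueness of regular solutions give $\rho(u(t))\ge\rho_0(t-T_0)$.
\end{proof}

Two more ingredients are needed for Theorem \ref{upthm}. The first is our main technical result, and is proved in Section \ref{specsec}. The second is proved in Appendix \ref{apd}.

\begin{proposition}\label{special}
Let $\Omega\in\R$ and $0<a\le1/400$. For every sufficiently large $T$, there is $\varphi_T\in E_{\Lambda_*}+iE_{\Lambda_*}$ with $\|\varphi_T\|_\A\le2a$ such that
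\begin{equation}\label{specest}
\rho_1(u(T;\varphi_T))\le T+2\log T+\log(M^3/a)+1 .
\end{equation}
\end{proposition}

\begin{lemma}\label{psh}
Let $\psi\le0$ be plurisubharmonic on $\{\zeta\in\C^d:\max|\zeta_i|<2\}$, and let $1\le q<\infty$. Then $\|\psi\|_{L^q([-1,1]^d)}\le C(d,q)|\psi(\zeta)|$ whenever $\max|\zeta_i|\le1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{upthm}]
Fix coordinates on $E$. By \eqref{decay} and the holomorphic dependence on data, each point of $\mathcal R_E$ is the center of a polydisc in $E+iE$ which the solution map, at some time, sends into the ball $\|u\|_\A<1/160$. Associate with each such polydisc the open real cube with the same center and half the radius. Since $\mathcal R_E$ is connected, finitely many of these cubes have a connected union that contains $K$. We may assume that the first one is centered at $0$. Let $T_0$ be the largest of the corresponding times.

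For $t\ge T_0$ and $j\ge2$, define on these polydiscs
\[
\psi_j(u_0)=\rho_0(t-T_0)+\frac1j\log\sum_{k_1=j}|\widehat u_k(t;u_0)| .
\]
The sum is the norm of a holomorphic map into a Banach space, so $\psi_j$ is plurisubharmonic. By \eqref{gevest}, $\psi_j\le0$.

Choose $a$ so small that the data $\varphi_t$ of Proposition \ref{special} lie in the polydisc with center $0$ and half the radius of the first one. Lemma \ref{psh} bounds the $L^q$ norm of $\psi_j$ on the first cube by $C|\psi_j(\varphi_t)|$. If two cubes intersect, their intersection contains a point at which $|\psi_j|$ is bounded by a constant times its $L^q$ norm on one of them. Lemma \ref{psh} then bounds the norm on the other. After finitely many steps,
\[
\|\psi_j\|_{L^q(K)}\le C|\psi_j(\varphi_t)|,
\]
with $C$ independent of $j$ and $t$.

By \eqref{root}, $\liminf_j|\psi_j(u_0)|=\rho_1(u(t;u_0))-\rho_0(t-T_0)$. Let $j\to\infty$ along a sequence that realizes this lower limit for $u_0=\varphi_t$. Fatou's lemma and \eqref{specest} give, for all large $t$,
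\[
\big\|\rho_1(u(t;\cdot))-\rho_0(t-T_0)\big\|_{L^q(K)}\le C\big(\rho_1(u(t;\varphi_t))-\rho_0(t-T_0)\big)\le C'.
\]
On $K$ we have $\rho_0(t-T_0)\le\rho\le\rho_1$. Since $\rho_0(t-T_0)=t+2\log t+O(1)$, the theorem follows.
\end{proof}

\section{Some special complex solutions}\label{specsec}

In this section we prove Proposition \ref{special}. The constants $C$ depend only on $\Omega$. Put
\[
J=M^2T,\qquad R=J^2/M,\qquad w=ae^{ix_1-t},\qquad \mu_\alpha=\sum_\nu\alpha_\nu|m^\nu|^2 .
\]
The shear flow $iwe_2$ solves \eqref{NSE}, because $S_{e_1}=0$. We perturb its initial value by three modes with wave vectors $(1,m^\nu)$, and write the solution as
\begin{equation}\label{ansatz}
u=iwe_2+iJ^2\sum_{\alpha\ne0}\sum_{j\ge|\alpha|}c_{j,\alpha}(t)\Big(\frac wR\Big)^je^{im_\alpha\cdot x_\perp-\mu_\alpha(t-T)},\qquad c_{j,\alpha}\in\mathcal X_{(j,m_\alpha)}.
\end{equation}
Let $k=(j,m_\alpha)$, $k''=(j'',m_{\alpha''})$ and $l=|\alpha|$. Then \eqref{ansatz} solves \eqref{mild} if
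\begin{multline}\label{ceq}
\dot c_{j,\alpha}+(d_{j,\alpha}+\Omega S_k)c_{j,\alpha}=R\,\widehat P_k\big[m_{\alpha,2}\,c_{j-1,\alpha}+(c_{j-1,\alpha}\cdot e_1)e_2\big]\\
+J^2\widehat P_k\sum_{\substack{j'+j''=j\\ \alpha'+\alpha''=\alpha}}(c_{j',\alpha'}\cdot k'')\,c_{j'',\alpha''},
\end{multline}
where $c_{l-1,\alpha}=0$ and
\begin{equation}\label{dlow}
d_{j,\alpha}=j^2-j+|m_\alpha|^2-\mu_\alpha\ge j^2-j+l(l-1)M^2 .
\end{equation}
We take $c_{j,\alpha}(0)=0$ for $j\ge2$. The system is triangular in $j$, so its solutions are entire functions of $t$. Each Fourier coefficient of \eqref{ansatz} is a finite sum. For small data it equals the Fourier coefficient of the solution in Proposition \ref{gev}, whose spectrum also lies in $k_1\ge1$.

Let $\delta=1/(20M^2)$, and choose $\theta>0$ with $e^{|\Omega|\theta}\sqrt{1+\theta^2}\le1+\delta$. On the convex set
\[
\Sigma=\{t\in\C:0\le\re t\le T+1,\ |\im t|\le\theta\min\{1,\re t\}\},
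\]
define $[c]_l=\sup_\Sigma e^{l(\re t-T)}|c(t)|$. Suppose $\dot c+(d+\Omega S_k)c=f$ with $d>l$. Integrating along the segment from $0$ to $t$ and using \eqref{wave}, we find
\begin{equation}\label{duh}
[c]_l\le(1+\delta)\Big(e^{-lT}|c(0)|+\frac{[f]_l}{d-l}\Big).
\end{equation}

Our majorants are the Poisson weights $\pi_\kappa(n)=e^{-\kappa}\kappa^n/n!$, which satisfy $\pi_{\kappa'}*\pi_{\kappa''}=\pi_{\kappa'+\kappa''}$.

\begin{definition}
Let $|\alpha|=l$. The family $(c_{j,\alpha})_{j\ge l}$ has \emph{size at most $\sigma$} if
\[
[c_{j,\alpha}]_l\le\sum_i\sigma_i\,\pi_{\kappa_i}(2j+2l-2)\quad\text{for all }j\ge l,
\]
where the sum is finite, $\sigma_i\ge0$, $\sum\sigma_i\le\sigma$, and $1.8\,lJ\le\kappa_i\le2.2\,lJ$.
\end{definition}

\begin{proof}[Proof of Proposition \ref{special}]
\textbf{Step 1. The terms with $|\alpha|=1$.}
Fix $\nu$, and write $m=m^\nu$, $k=(j,m)$ and $\kappa=2\lambda_\nu J$. Note that $\kappa^2=4Rm_2$. Let $g_1$ be an eigenvector of $\Omega S_{(1,m)}$, with eigenvalue $i\varpi$, $\varpi\in\R$. For $\nu=0,1$ this operator vanishes, so $g_1\in\mathcal X_{(1,m)}$ is arbitrary. The functions $e^{-i\varpi(t-T)}\pi_\kappa(2j)g_j$ solve \eqref{ceq} if, for $j\ge2$,
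\begin{equation}\label{grec}
\big(j(j-1)+\Omega S_k-i\varpi\big)g_j=j(j-\tfrac12)\,\widehat P_k\big[g_{j-1}+m_2^{-1}(g_{j-1}\cdot e_1)e_2\big].
\end{equation}
The operator on the left is invertible. The dot product of $k$ with the square bracket is $2g_{j-1}\cdot e_1$. Hence the projection of the bracket differs from $g_{j-1}$ by at most
\[
\frac3M|g_{j-1}\cdot e_1|\le\frac3M\min\Big\{1,\frac{|m|}{j-1}\Big\}|g_{j-1}| .
\]
So $g_{j-1}\mapsto g_j$ is a linear bijection, independent of $T$, and
\begin{equation}\label{slow}
|g_j-g_{j-1}|\le C|g_{j-1}|/j .
\end{equation}

Let $j_\nu=\lfloor\lambda_\nu J\rfloor$. For $\nu=2$, scale the eigenvector so that $(g_{j_2})_\perp=2\bb_2$ with $|\bb_2|=1$. By \eqref{complete}, complete $\bb_2$ to a triple $\bb=\bb(T)\in\mathcal C$. For $\nu=0,1$, choose $g_1$ so that $(g_{j_\nu})_\perp=2\bb_\nu$. In all three cases, \eqref{slow} and the invertibility of \eqref{grec} give
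\begin{equation}\label{gpoly}
|g_j|\le C(j/J+J/j)^C .
\end{equation}

Set $c_{1,\nu}(t)=e^{-i\varpi(t-T)}\pi_\kappa(2)g_1$. This defines the initial datum $\varphi_T$. Its mode $(1,m^\nu)$ has modulus $Ma\,e^{|m|^2T}\pi_\kappa(2)|g_1|\le CaJ^Ce^{1.1J-2J}$. Thus $\|\varphi_T\|_\A\le2a$ for large $T$.

The remainders $r_j=c_{j,\nu}-e^{-i\varpi(t-T)}\pi_\kappa(2j)g_j$ solve \eqref{ceq}, with $r_1=0$ and $|r_j(0)|=\pi_\kappa(2j)|g_j|$ for $j\ge2$. By \eqref{duh}, the numbers $\eta_j=e^T[r_j]_1/\pi_\kappa(2j)$ satisfy
\[
\eta_j\le(1+\delta)\big(|g_j|+(1+C/j)\eta_{j-1}\big).
\]
With \eqref{gpoly}, this gives $\eta_j\le CJ^C(1+\delta)^{2j}$. Now $(1+\delta)^{2j}\pi_\kappa(2j)=e^{\delta\kappa}\pi_{(1+\delta)\kappa}(2j)$ and $\delta\kappa\le T/4$. So, for large $T$,
\begin{equation}\label{trans}
[r_j]_1\le e^{-T/2}\pi_{(1+\delta)\kappa}(2j).
\end{equation}

We have $\pi_{0.95\kappa}(n)\ge e^{0.02\kappa}\pi_\kappa(n)$ for $n\le\kappa/2$, and $\pi_{1.05\kappa}(n)\ge e^{0.02n}\pi_\kappa(n)$ for $n\ge2\kappa$. Hence \eqref{gpoly} implies
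\[
\pi_\kappa(2j)|g_j|\le C(\pi_{0.95\kappa}+\pi_\kappa+\pi_{1.05\kappa})(2j).
\]
Together with \eqref{trans}, this shows that each family $(c_{j,\nu})_j$ has size at most $C$.

\medskip
\noindent\textbf{Step 2. The terms with $|\alpha|\ge2$.}
We show that $(c_{j,\alpha})_j$ has size at most $\sigma_\alpha$, where $\sigma_\nu=C$ and
\begin{equation}\label{sigrec}
\sigma_\alpha=C\sum_{\alpha'+\alpha''=\alpha}\sigma_{\alpha'}\sigma_{\alpha''}.
\end{equation}
We use induction on $l=|\alpha|$. Put $n=2j+2l-2$, and define $n',n''$ in the same way, so that $n'+n''=n-2$.

Since $c_{j',\alpha'}$ is orthogonal to $k'=(j',m_{\alpha'})$,
\[
|c_{j',\alpha'}\cdot k''|\le|c_{j',\alpha'}|\frac{|k'\times k''|}{|k'|}\le2(M+1)\Big(l''+l'\frac{j''}{j'}\Big)|c_{j',\alpha'}| .
\]
From $n''\ge2j''$ and $n'+1\le4j'$, we obtain
\[
l'\frac{j''}{j'}\pi_{\kappa'}(n')\pi_{\kappa''}(n'')\le2l'\frac{\kappa''}{\kappa'}\pi_{\kappa'}(n'+1)\pi_{\kappa''}(n''-1)\le4l''\,\pi_{\kappa'}(n'+1)\pi_{\kappa''}(n''-1)
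\]
for admissible parameters $\kappa',\kappa''$. Sum over $j'$ and use the convolution identity. The quadratic term $F_j$ in \eqref{ceq} then satisfies
\[
[F_j]_l\le lJ^2\sum_i\sigma_i\pi_{\kappa_i}(n-2),\qquad \sum_i\sigma_i\le C\sum_{\alpha'+\alpha''=\alpha}\sigma_{\alpha'}\sigma_{\alpha''},
\]
with $\sigma_i$ and $\kappa_i\in[1.8\,lJ,2.2\,lJ]$ independent of $j$.

By \eqref{dlow}, $l\ge2$ and $M\ge100$,
\[
(j+l)^2\le1.05j^2+21l^2\le1.1(d_{j,\alpha}-l).
\]
Since $\pi_\kappa(n-2)=n(n-1)\kappa^{-2}\pi_\kappa(n)$ and $n\le2(j+l)$, it follows that
\[
\frac{1+\delta}{d_{j,\alpha}-l}\,\pi_{\kappa_i}(n-2)\le\frac{1.4}{l^2J^2}\,\pi_{\kappa_i}(n).
\]
The first term on the right of \eqref{ceq} is at most $R(m_{\alpha,2}+1)|c_{j-1,\alpha}|\le1.02\,lJ^2|c_{j-1,\alpha}|$. If $[c_{j-1,\alpha}]_l\le3\sum\sigma_i\pi_{\kappa_i}(n-2)$, then \eqref{duh} gives
\[
[c_{j,\alpha}]_l\le\frac{1.4(3.06+1)}l\sum_i\sigma_i\pi_{\kappa_i}(n)\le3\sum_i\sigma_i\pi_{\kappa_i}(n).
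\]
Induction on $j$ proves \eqref{sigrec}. Consequently, $\sum_{|\alpha|=l}\sigma_\alpha\le C^l$.

\medskip
\noindent\textbf{Step 3. The limit $T\to\infty$.}
In the variables \eqref{change}, the solution \eqref{ansatz} is
\begin{equation}\label{WT}
W^T=\Big(\frac1J,\frac{e^{X/J}}Me_2\Big)+\sum_\alpha W_\alpha(X,\tau)e^{m_\alpha\cdot z},
\end{equation}
where
\[
W_\alpha=(v_\alpha,\bu_\alpha)=e^{-\mu_\alpha\tau/J}\sum_j\big(Jc_{j,\alpha}\cdot e_1,(c_{j,\alpha})_\perp\big)(T+\tau/J)\,e^{jX/J}.
\]
For $|\tau|\le1$ and large $T$, we have $T+\tau/J\in\Sigma$. The first component is controlled by
\[
|Jc_{j,\alpha}\cdot e_1|\le(M+1)\frac{lJ}j|c_{j,\alpha}|,\qquad \frac{lJ}j\pi_{\kappa_i}(n)\le3\pi_{\kappa_i}(n+1).
\]
For real $\xi$, we have $\sum_n\pi_\kappa(n)e^{n\xi/(2J)}=\exp\big(\kappa(e^{\xi/(2J)}-1)\big)$. As $\kappa_i\ge1.8\,lJ$, it follows that, for each $L>1$ and all $T\ge T(L)$,
\begin{equation}\label{Wal}
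|W_\alpha(X,\tau)|\le C\sigma_\alpha e^{0.8\,l\re X}\quad\text{if }-L\le\re X\le-1,\ |\tau|\le1 .
\end{equation}
This bound holds for the sum of the moduli of the terms. So there is $\xi_0<0$, independent of $T$, such that \eqref{WT} converges absolutely for $\re X<\xi_0$, $|z|<1$, $|\tau|<1$. This domain contains real points $(x,t)$, and hence $W^T$ solves \eqref{Seps} on it with $\eps=1/J$.

Take any sequence $T\to\infty$. By Montel's theorem, there is a subsequence along which $\bb(T)\to\bb\in\mathcal C$, and $W^T$ and all $W_\alpha$ converge locally uniformly. We claim that the limit of $W^T$ is $\Pi_\bb$.

The weights $\pi_\kappa(2j)$ have total mass tending to $1/2$, and concentrate on $|j-j_\nu|\le J^{2/3}$. By \eqref{slow}, \eqref{gpoly} and \eqref{trans}, we obtain $\bu_\nu\to\bb_\nu e^{\lambda_\nu X}$.

Multiplying the three perturbing modes by numbers $\zeta_\nu$, $|\zeta_\nu|\le1$, multiplies $W_\alpha$ by $\zeta^\alpha$. So \eqref{Seps} holds at each order $\alpha$ separately. The limits, denoted again by $v_\alpha,\bu_\alpha$, satisfy $\partial_Xv_\alpha=-m_\alpha\cdot\bu_\alpha$ and
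\[
\partial_X\Big[\partial_X^2\bu_\alpha-\frac{m_{\alpha,2}}M\bu_\alpha-\sum_{\alpha'+\alpha''=\alpha}\big(v_{\alpha'}\partial_X\bu_{\alpha''}+(\bu_{\alpha'}\cdot m_{\alpha''})\bu_{\alpha''}\big)\Big]=0 .
\]
The terms of $\Pi_\bb$ satisfy the same equations. Let $l\ge2$, and suppose the terms of lower order agree. Then $\bu_\alpha-\bb_\alpha e^{\lambda_\alpha X}$ is a combination of $1$ and $e^{\pm\lambda X}$, where $\lambda^2=m_{\alpha,2}/M\le1.01\,l$. By \eqref{Wal}, it is $O(e^{0.8\,l\re X})$ as $\re X\to-\infty$. Since $\lambda<0.8\,l$, it vanishes. At every order, $v_\alpha$ is determined by $\bu_\alpha$ and its decay. This proves the claim.

\medskip
\noindent\textbf{Step 4. Conclusion.}
Suppose \eqref{specest} fails along a sequence $T\to\infty$. Its right-hand side equals $T+\log(R/a)+1$, and $|e^{ix_1}|=(R/a)e^{T+\re X/J}$ at time $T$. Hence the Fourier series of $u(T)$ shows that $W^T(X,0)$ is holomorphic for $\re X<J$. On the other hand, by Step 3 and Lemmas \ref{stab} and \ref{three}, a subsequence of the $W^T$ is singular along a fixed path. This path lies in $\re X<J$ for large $T$, which is a contradiction.
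\end{proof}

\section{Further consequences}\label{conssec}

We first give the meaning of Theorem \ref{upthm} for individual solutions.

\begin{corollary}
Let $\Omega\in\R$. For almost every $u_0\in\mathcal R_E$,
\[
-\infty<\liminf_{t\to\infty}\big(\rho(u(t))-t-2\log t\big)<\infty .
\]
Moreover, for every $\eps>0$, one has $|\rho(u(t))-t|\le t^\eps$ outside a set of times of finite measure.
\end{corollary}

\begin{proof}
The first statement follows from the two theorems and Fatou's lemma. By Fubini's theorem, for almost every $u_0$ and every integer $q$, the function $t^{-2}|\rho(u(t))-t-2\log t|^q$ is integrable near infinity. So it exceeds one only on a set of finite measure. Take $q>2/\eps$.
\end{proof}

Next, for a real solution, consider the convex symmetric set
\[
\mathcal D(t)=\Big\{\eta\in\R^3:\sum_ke^{k\cdot\eta}|\widehat u_k(t)|<\infty\Big\}.
\]
Its interior is the base of the largest tube to which $u(t)$ extends holomorphically.

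\begin{corollary}
Let $\Omega=0$ and let $K\subset\mathcal R_E$ be compact. As $t\to\infty$, the Hausdorff distance between $t^{-1}\mathcal D(t)$ and the cube $[-1,1]^3$ tends to zero in measure on $K$.
\end{corollary}

\begin{proof}
Let $0<\eps\le1/8$ and $|k|_1=\sum|k_i|$. The weight $\Phi=(1-\eps)t|k|_1$ is subadditive in $k$, and $|k|_1\le|k|^2$. As in Case 1 of Proposition \ref{gev}, the bilinear term has norm at most $1/\eps$ for this weight. Starting at a time when $\|u\|_\A<\eps/4$, we find that $t^{-1}\mathcal D(t)\supset(1-2\eps)[-1,1]^3$ for large $t$.

Since $\Omega=0$, the estimate for $\rho_1$ in Theorem \ref{upthm} holds along each coordinate axis. So, outside a set of data whose measure tends to zero, $(1+\eps)e_i\notin t^{-1}\mathcal D(t)$ for $i=1,2,3$. For each $i$, there is then $n\ne0$ with $n\cdot\eta\le(1+\eps)n_i$ on $t^{-1}\mathcal D(t)$. The above inclusion gives $(1-2\eps)|n|_1\le(1+\eps)n_i$. By symmetry, $|\eta_i|\le1+\eps+4\eps\max_j|\eta_j|$ on $t^{-1}\mathcal D(t)$. Hence this set is contained in $\frac{1+\eps}{1-4\eps}[-1,1]^3$.
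\end{proof}

\begin{remark}\label{mean}
Let $u$ be a classical solution with spatial average $U(t)$, and let $V(t)=\int_0^tU$. By \cite[Section 4]{HT}, $u(x+V(t),t)-U(t)$ is a solution with zero average. Its Fourier coefficients with $k\ne0$ have the same moduli as those of $u$. Therefore, the results above hold for any prescribed initial average.
\end{remark}

\begin{remark}
We have not proved that the remainder in \eqref{law} is bounded for all large $t$ along a fixed solution, and we have not characterized the exceptional data. The construction in Lemma \ref{three} uses both variables $z_2,z_3$, so it does not give the upper bound for two-dimensional flows.
\end{remark}

\appendix
\section{}\label{apd}

\begin{proof}[Proof of Lemma \ref{ode}]
After a complex translation of $X$, we may assume $v_1>0$. The other coefficients are determined recursively and are real. So $v,v',v'''$ are positive for real, very negative $X$. Differentiating \eqref{FSk} gives $v''''=vv'''$. Put $P=v'/v^2$ and $Q=v'''/v^4$, and use the variable $s$ with $ds=v\,dX$. Then
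\[
P_s=Q-\tfrac32P^2,\qquad Q_s=Q(1-4P).
\]
The quadrant $P,Q>0$ is forward invariant, and
\[
\frac d{ds}\Big[2\big(P-\tfrac14\big)^2+Q-\tfrac3{32}\log Q\Big]=-6\big(P-\tfrac14\big)^2\big(P+\tfrac14\big)\le0 .
\]
The sublevel sets of the function in brackets are compact in $\{Q>0\}$. By LaSalle's principle, $(P,Q)\to(\frac14,\frac3{32})$ as $s\to\infty$.

Since $(\log v)_s=P$, the function $v$ grows exponentially in $s$, and $X$ tends to a finite limit $X_*$. Since $(1/v)'=-P$, we have $(X_*-X)v\to4$. The functions $hv(X_*+h\zeta)$ solve \eqref{FSk} in $\zeta$. As $h\to0^+$, their values and first two derivatives at $\zeta=-1$ converge to those of the solution $-4/\zeta$. By continuous dependence on the initial values, for small $h$ they continue once around the circle $|\zeta|=1$, and their integrals over it tend to $-8\pi i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{psh}]
Let $d=1$. We may assume $\psi(\zeta)>-\infty$. By the Riesz representation theorem,
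\[
-\psi=h+\int g(\cdot,\omega)\,d\mu(\omega),
\]
where $h\ge0$ is harmonic, $\mu\ge0$, and $g$ is the Green function of the disc of radius $2$. For $|\zeta|\le1$, we have $\|g(\cdot,\omega)\|_{L^q(-1,1)}\le C(2-|\omega|)\le C'g(\zeta,\omega)$. Minkowski's and Harnack's inequalities give the result. For $d>1$, apply this to one variable at a time and use Fubini's theorem.
\end{proof}

\end{document}
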